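\documentclass[reqno,12pt,a4paper]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\bur}{bur}
\DeclareMathOperator{\inter}{int}
\newcommand{\Sp}{\mathbb S}

\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{ucl}[ut]{Claim}
\newtheorem*{utmA}{Theorem A}
\newtheorem*{utmB}{Theorem B}
\newtheorem*{utmC}{Theorem C}
\newtheorem*{utmD}{Corollary D}
\newtheorem*{utmE}{Corollary E}
\theoremstyle{definition}
\newtheorem{ur}{Remark}
\newtheorem{ue}{Example}

\title{Totally disconnected sets of buried points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lipham, van Mill, Tuncali, Tymchatyn and Valkenburg proved that a totally disconnected Borel subset of a Suslinian plane continuum has only countably many points of positive dimension. We show that for an arbitrary subset these points lie in countably many quasicomponents, and that this property characterizes Suslinian plane compacta. We then prove that a totally disconnected buried set of any plane compactum is zero-dimensional off a countable set, with no assumption of local connectedness. For rational Julia sets whose Fatou components have locally connected boundaries, we show that the exceptional set is empty. This proves a conjecture of Curry and Mayer.
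\end{abstract}

\maketitle

\section{Introduction}

All spaces are separable and metrizable, and a continuum is a compact connected space. We view the plane as part of the Riemann sphere $\Sp$. The \textbf{buried set} $\bur(X)$ of a compact set $X\subset\Sp$ is what remains of $\Sp$ after the closure of every component of $\Sp\setminus X$ is deleted. For any space $Y$, let $\Lambda(Y)$ be the set of points at which $Y$ is not zero-dimensional.

The main examples are the Julia sets $J(R)$ of rational maps. Curry and Mayer \cite[\S2]{cr} asked whether $\bur(J(R))$ is zero-dimensional whenever it is totally disconnected. They conjectured that this is so when $J(R)$ is locally connected. Plane topology alone does not force it. Van Mill and Tuncali \cite{vmt} built a plane continuum whose buried set $Y$ is totally disconnected with $\Lambda(Y)$ countably infinite, and a locally connected example appears in \cite{five}.

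The strongest positive result we know of is due to Lipham, van Mill, Tuncali, Tymchatyn and Valkenburg \cite[Theorem A]{five}. It says that $\Lambda(Y)$ is countable if $Y$ is a totally disconnected Borel subset of a Suslinian plane continuum. Using a theorem of Curry, Mayer and Tymchatyn \cite{cmt}, they deduced the same for a totally disconnected buried set, provided that every complementary domain has locally connected boundary. Their theorem was later applied to almost zero-dimensional sets and to dendroids in \cite{end}.

In \S3 we remove both assumptions on $Y$ and add a converse.

\begin{utmA}
For a compact set $X\subset\Sp$ the following are equivalent.
\begin{itemize}
\item[\textnormal{(i)}] $X$ is Suslinian.
\item[\textnormal{(ii)}] For every $Y\subset X$, the set $\Lambda(Y)$ meets only countably many quasicomponents of $Y$.
\item[\textnormal{(iii)}] $\Lambda(Y)$ is countable for every totally disconnected $Y\subset X$.
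\end{itemize}
\end{utmA}

We also remove the assumption on the complementary domains. Without it, $X$ need not be Suslinian, so a further argument is required.

\begin{utmB}
Let $X\subset\Sp$ be any compact set and $Y=\bur(X)$. If $Y$ is Suslinian (e.g.\ punctiform), then $\Lambda(Y)$ meets only countably many quasicomponents of $Y$. In particular, if $Y$ is totally disconnected, then $\Lambda(Y)$ is countable.
\end{utmB}

Both theorems are sharp (\S6). For Julia sets, however, we show in \S4 that the dynamics eliminates the exceptional points.

\begin{utmC}
Let $R$ be a rational map of degree at least $2$. Suppose that every component of the boundary of a periodic Fatou component is locally connected. If $\{y\}$ is a quasicomponent of $\bur(J(R))$, then $\bur(J(R))$ is zero-dimensional at $y$.
\end{utmC}

The first of the following two consequences settles the conjecture of Curry and Mayer.

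\begin{utmD}
Let $R$ be as in Theorem C; for instance, let $J(R)$ be locally connected, or let $R$ be geometrically finite. If $\bur(J(R))$ is non-empty and totally disconnected, then it is homeomorphic to the space of irrationals.
\end{utmD}

\begin{utmE}
Let $X\subset\Sp$ be compact; for instance, let $X$ be the Julia set of any rational map.
\begin{itemize}
\item[\textnormal{(i)}] If $\bur(X)$ is totally disconnected, then it is at most weakly $1$-dimensional.
\item[\textnormal{(ii)}] If $\bur(X)$ is almost zero-dimensional, then it is zero-dimensional. In particular, $\bur(X)$ is never homeomorphic to complete Erd\H{o}s space.
\end{itemize}
\end{utmE}

Two questions about Julia sets are not settled here. If the hypothesis of Theorem C fails and the buried set is totally disconnected, we obtain only the countable bound of Theorem B. We also do not decide whether a punctiform buried set of a Julia set must be zero-dimensional.

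\section{Definitions}

A space is \textbf{Suslinian} if it contains no uncountable family of pairwise disjoint non-degenerate continua, and \textbf{punctiform} if it contains no non-degenerate continuum at all.

The \textbf{quasicomponent} $Q(y)$ of a point $y\in Y$ is the intersection of the clopen subsets of $Y$ that contain $y$. If all quasicomponents are singletons, $Y$ is \textbf{totally disconnected}. The space $Y$ is \textbf{zero-dimensional at} $y$ if $y$ has arbitrarily small clopen neighborhoods.

A $1$-dimensional space $Y$ is \textbf{weakly $\mathbf 1$-dimensional} if $\Lambda(Y)$ is zero-dimensional. A space is \textbf{almost zero-dimensional} if each point has arbitrarily small neighborhoods that are intersections of clopen sets.

Two classical facts will be used often. By \textbf{boundary bumping} \cite[Chapter V]{nad}, each component of a proper closed subset of a continuum meets the boundary of that subset. Hence every point of a non-degenerate continuum lies in arbitrarily small non-degenerate subcontinua. The \textbf{crossing property} says that two continua in a closed disc must meet if they join alternating pairs of boundary points.

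\section{Main Results}

Fix $Y\subset\Sp$. Call an open set $U\subset\Sp$ \textbf{admissible} if $\partial U\cap Y=\varnothing$. Finite intersections and components of admissible sets are admissible. So is the complement of a closed set that misses $Y$.

If $C$ is a non-empty proper clopen subset of $Y$, then $\{x:d(x,C)<d(x,Y\setminus C)\}$ is admissible and meets $Y$ in $C$. Disjoint clopen sets give disjoint admissible sets in this way. Thus finitely many points from distinct quasicomponents have pairwise disjoint admissible neighborhoods.

Let $D$ be a round open disc or the whole sphere, and let $y\in Y\cap D$. For an admissible $U\ni y$, write $U_D$ for the component of $y$ in $U\cap D$. Put
$$F_D(y)=\bigcap\{\overline{U_D}: U\text{ admissible},\ y\in U\},\qquad F(y)=F_{\Sp}(y).$$
The sets $F(y)$ and the next lemma are adapted from \cite[\S3]{five}.

\begin{ul}\label{basic}
$F_D(y)$ is a subcontinuum of $\overline Y$ containing $y$, and $F_D(y)\cap Y\subset Q(y)$. If $y\in\Lambda(Y)$, then $F(y)$ is non-degenerate.
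\end{ul}

\begin{proof}
The continua $\overline{U_D}$ are directed downward, so their intersection is a continuum. A point outside $\overline Y$ is the center of a closed disc missing $Y$. The complement of this disc is admissible, so the point is not in $F_D(y)$. A point of $Y\setminus Q(y)$ has a neighborhood disjoint from an admissible neighborhood of $y$, so it is not in $F_D(y)$ either. Finally, if $F(y)=\{y\}$, then by compactness $y$ has arbitrarily small admissible neighborhoods, and these meet $Y$ in clopen sets.
\end{proof}

The crossing argument in the next proof develops the one in \cite[Claim 4]{five}. It will matter later that the continua we obtain pass through points of $Y$.

\begin{ut}\label{key}
Let $Y\subset\Sp$, and suppose that $\Lambda(Y)$ meets uncountably many quasicomponents of $Y$. Then $\overline Y$ contains uncountably many pairwise disjoint non-degenerate continua, each of which meets $Y$.
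\end{ut}

\begin{proof}
Take an uncountable $Z\subset\Lambda(Y)$ whose points lie in distinct quasicomponents. Each $z\in Z$ lies in a disc, from a fixed countable base, which contains no admissible neighborhood of $z$. After shrinking $Z$ we may assume that one disc $D$ serves for all $z$.

If $U\ni z$ is admissible, then the component of $z$ in $U$ is not contained in $D$. So $U$ contains an arc from $z$ to $\partial D$ which lies in $D$ except for its last point. Consequently $E(z)=F_D(z)$ meets $\partial D$, and is non-degenerate. By Lemma \ref{basic}, $E(z)\cap Z=\{z\}$.

Suppose that the theorem fails. Then in any uncountable family of non-degenerate subcontinua of $\overline Y$ that meet $Y$, some member meets uncountably many others, because a maximal disjoint subfamily is countable. So there is $u\in Z$ such that
$$Z_1=\{z\in Z\setminus\{u\}:E(z)\cap E(u)\neq\varnothing\}$$
is uncountable. For each $z\in Z_1$ choose a non-degenerate continuum $K(z)\subset E(z)\setminus E(u)$ containing $z$. By the same principle there are distinct $v,a,b,c\in Z_1$ such that $K(v)$ meets each of $K(a)$, $K(b)$ and $K(c)$.

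Give the points $z\in\{u,v,a,b,c\}$ pairwise disjoint admissible neighborhoods $U^z$. Then $E(z)$ misses $U^{z'}$ for $z'\neq z$. Let $A_z\subset U^z\cap\overline D$ be an arc from $z$ to $\partial D$. Permute $a,b,c$ so that $A_u,A_a,A_b,A_c$ end on $\partial D$ in this cyclic order. The continuum
$$P=A_a\cup K(a)\cup K(v)\cup K(c)\cup A_c\subset\overline D$$
misses $E(u)\cup U^u\cup U^b$.

Let $B$ be a small closed disc that misses $P$ and is centered at a point of $E(u)\cap E(b)$. Since $E(b)\subset\overline{U^b_D}$, there is a path $A$ in $U^b_D$ from $b$ into $B$. Then
$$P'=A_u\cup E(u)\cup(B\cap\overline D)\cup A\cup A_b$$
is a continuum in $\overline D$ disjoint from $P$. This contradicts the crossing property.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem \ref{key} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate.

For (iii)$\Rightarrow$(i) we use a Bernstein-type construction. Suppose that $X$ is not Suslinian. Then there are disjoint closed discs $B_0,B_1$ and uncountably many pairwise disjoint subcontinua of $X$ which meet both discs. Disjointness is an open condition in the hyperspace. So the usual Cantor scheme, run on the condensation points of this family, gives a Cantor set $\mathcal C$ of pairwise disjoint subcontinua of $X$, each meeting $B_0$ and $B_1$ (cf.\ \cite[Lemma 4]{ind}). The set $A=\bigcup\mathcal C$ is compact, and the natural map $\pi:A\to\mathcal C$ is continuous.

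There are $\mathfrak c$ closed sets $S\subset A$ with $\pi(S)$ uncountable, and each such $\pi(S)$ has cardinality $\mathfrak c$. By transfinite recursion, choose a set $Y\subset A$ which meets all these sets $S$ and on which $\pi$ is one-to-one. Then $Y$ is totally disconnected.

Suppose that $\Lambda(Y)$ is countable. Since $Y\setminus\Lambda(Y)$ is at most zero-dimensional, some closed set $S$ missing it separates $B_0$ from $B_1$ in $\Sp$ \cite[Theorem 1.2.11]{eng}. This $S$ meets every member of $\mathcal C$. Take a Cantor set $\mathcal C'\subset\mathcal C\setminus\pi(\Lambda(Y))$. Then $S\cap\pi^{-1}(\mathcal C')$ is closed, has uncountable projection, and misses $Y$. This is a contradiction, so (iii) fails.
\end{proof}

\begin{ur}
The implication (i)$\Rightarrow$(ii) also holds for compact subsets of any surface. If $W$ is the interior of a closed coordinate disc, then $\Lambda(Y)\cap W=\Lambda(Y\cap W)$, and each quasicomponent of $Y\cap W$ lies in a quasicomponent of $Y$.
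\end{ur}

Three domains can have a common boundary, as in the Lakes of Wada. The next lemma restricts how disjoint continua can meet the parts of their boundaries that are not shared.

\begin{ul}\label{lakes}
Let $X\subset\Sp$ be compact, and let $W_1,W_2,W_3$ be distinct components of $\Sp\setminus X$. There do not exist pairwise disjoint continua $K_1,K_2,K_3\subset X$, each of which meets all three of the sets
$$\overline{W_1},\qquad \overline{W_2}\setminus\overline{W_1},\qquad \overline{W_3}\setminus(\overline{W_1}\cup\overline{W_2}).$$
\end{ul}

\begin{proof}
Suppose that they exist, and let $p_{ij}$ be a point of $K_i$ in the $j$-th set. For $j=3,2,1$, in that order, we build pairwise disjoint polygonal graphs $T_j$ such that $T_j$ misses $\overline{W_l}$ for $l<j$.

At stage $j$, take a small disc about $p_{ij}$ which misses $\overline{W_l}$ for $l<j$, misses $T_l$ for $l>j$, and misses $K_{i'}$ for $i'\neq i$. This is possible because the graphs already built miss $\overline{W_j}$. Inside the disc draw a geodesic segment $s_{ij}$ from a point of $W_j$ to $p_{ij}$. Join the three initial points by a connected polygonal graph $C_j\subset W_j$, and put $T_j=C_j\cup s_{1j}\cup s_{2j}\cup s_{3j}$.

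Each $K_i$ misses every $C_j$, and every $s_{i'j}$ with $i'\neq i$. Choose connected polygonal graphs $K_i'$ through $p_{i1},p_{i2},p_{i3}$, so close to $K_i$ that they keep these properties and are pairwise disjoint. Stop each $s_{ij}$ at its first point in $K_i'$. The resulting plane graph has $K_{3,3}$ as a minor, with the $K_i'$ on one side and the shortened $T_j$ on the other. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\Lambda(Y)$ meets uncountably many quasicomponents. Let $\mathcal K$ be the family of subcontinua of $\overline Y\subset X$ given by Theorem \ref{key}. List the components of $\Sp\setminus X$ as $W_1,W_2,\ldots$. The sets $H_n=\overline{W_n}\setminus\bigcup_{m<n}\overline{W_m}$ partition $\Sp\setminus Y$.

By Lemma \ref{lakes}, for any three indices at most two members of $\mathcal K$ meet all three of the corresponding sets $H_n$. Hence all but countably many $K\in\mathcal K$ meet at most two of the $H_n$. For such a $K$, the set $K\setminus Y$ is the intersection of $K$ with a union of at most two of the sets $\overline{W_n}$. So $K\cap Y$ is a non-empty open subset of $K$, and it contains a non-degenerate continuum. Therefore $Y$ is not Suslinian.
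\end{proof}

\section{Julia sets}

In this section $R$ is a rational map of degree at least $2$, $J=J(R)$ and $Y=\bur(J)$. The set $Y$ is completely invariant, and it does not change when $R$ is replaced by an iterate. Preimages of admissible sets are admissible, so
\begin{equation}\label{inv}
R(F(y))\subset F(R(y))\qquad(y\in Y).
\end{equation}
Besides the basic theory in \cite{mil}, we need three known results. Here $\mathbb T$ is the unit circle, and arcs are non-degenerate.

\begin{itemize}
\item[(F1)] A point of $J$ whose orbit converges to a cycle eventually lands on that cycle. Hence there are only countably many such points. This is clear for repelling cycles and follows from the flower theorem for parabolic ones. For Cremer cycles it is a theorem of P\'erez-Marco \cite{pm}.
\item[(F2)] Let $\sigma:\mathbb T\to\mathbb T$ be real-analytic without critical points. If the forward images of an arc are pairwise disjoint, then the orbit of each of its points converges to a cycle \cite[Chapter IV]{ms}.
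\item[(F3)] Let $\sigma(z)=z^d$ with $d\geq2$, and let $T\subset\mathbb T$ have $N\geq3$ points. If the sets $\sigma^n(T)$, $n\geq 0$, all have $N$ points and have pairwise disjoint convex hulls, then $N\leq d$. This is Kiwi's theorem \cite{kiwi}; see \cite{chi} for this formulation.
\end{itemize}

Call a circle map \textbf{standard} if it is topologically conjugate to an irrational rotation or to $z\mapsto z^d$ for some $d\geq2$.

\begin{ul}\label{circle}
Let $g$ be an orientation-preserving covering of a circle by itself. Suppose that every arc has two forward images which meet, and that every arc contains a point whose orbit does not converge to a cycle. Then $g$ is standard.
\end{ul}

\begin{proof}
If $g$ had degree one and rational rotation number, then every orbit would converge to a cycle. So $g$ is semiconjugate, by a monotone map, to an irrational rotation or to $z\mapsto z^d$ \cite[\S\S2.4, 11.2]{kh}. If some fiber of the semiconjugacy were an arc, then by the first hypothesis some such fiber would be periodic. Its return map is increasing, so every orbit in it would converge to a cycle. Thus all fibers are points.
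\end{proof}

Recall that if $U\subset\Sp$ is a domain, then the components of $\partial U$ are the sets $\partial K$, where $K$ is a component of $\Sp\setminus U$. The next proof uses the external circle map, as in \cite{mcm}. It also follows the method of excluding wandering continua by excluding wandering polygons, as in \cite{bl}.

\begin{ul}\label{wander}
Let $U$ be a Fatou component with $R(U)=U$. Let $K$ be a component of $\Sp\setminus U$ such that $\partial K$ is non-degenerate and locally connected, and $R(\partial K)\subset\partial K$.
\begin{itemize}
\item[\textnormal{(i)}] The components of $\inter K$ are Jordan domains, and any two of them share at most one boundary point.
\item[\textnormal{(ii)}] Let $L$ be a non-degenerate continuum such that each $L_n=R^n(L)$, $n\geq0$, lies in the boundary of a component $\Delta_n$ of $\inter K$. Then $L_m\cap L_n$ is uncountable for some $m<n$.
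\end{itemize}
\end{ul}

\begin{proof}
The domain $U^*=\Sp\setminus K$ is simply connected. By Carath\'eodory's theorem its Riemann map extends to a continuous surjection $\phi:\overline{\mathbb D}\to\overline{U^*}$.

(i) The continuum $\overline{U^*}$ is locally connected and has no cut point. So its complementary domains are Jordan domains \cite[VI \S2]{why}. If two of them shared two boundary points, then a crosscut of each would form a simple closed curve which misses $U^*$ and has points of $\partial U^*$ on both sides. This is impossible, as $U^*$ is connected.

(ii) The set $R^{-1}(K)$ has finitely many components. Each misses $U$, so each is contained in $K$ or is disjoint from $K$. Hence $R$ maps the points of $U^*$ near $K$ into $U^*$. Thus $\phi^{-1}\circ R\circ\phi$ is defined on an annulus $r<|z|<1$, and its modulus tends to $1$ as $|z|\to1$. By reflection it extends across $\mathbb T$. Since it preserves the two sides of $\mathbb T$, it restricts to a real-analytic orientation-preserving covering $\sigma:\mathbb T\to\mathbb T$ without critical points. We have $R\circ\phi=\phi\circ\sigma$ on $\mathbb T$.

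The map $\phi$ is not constant on any arc of $\mathbb T$. So by (F1), every arc contains a point whose $\sigma$-orbit does not converge to a cycle. By (F2) and Lemma \ref{circle}, $\sigma$ is standard.

Suppose that $E=\bigcup_{m<n}(L_m\cap L_n)$ is countable. Choose $N>\max(2,\deg\sigma)$ points of $L$ which lie in distinct grand orbits and whose forward orbits miss $E$. Let $T\subset\mathbb T$ consist of one $\phi$-preimage of each. The sets $\sigma^n(T)$ are pairwise disjoint and have $N$ points each. In the coordinate in which $\sigma$ is a power map or a rotation, their convex hulls cannot be pairwise disjoint. For a power map this is (F3), and for a rotation it holds because the hulls have equal positive area. So for some $m\neq n$, two points $\alpha,\alpha'\in\sigma^m(T)$ separate two points $\beta,\beta'\in\sigma^n(T)$ in $\mathbb T$.

The $\phi$-image of the chord $\alpha\alpha'$, together with a crosscut of $\Delta_m$, is a simple closed curve $C$. It meets $\partial K$ only in the points $\phi(\alpha),\phi(\alpha')\in L_m\setminus E$, so it misses $L_n$. But the $\phi$-image of the chord $\beta\beta'$ crosses $C$ exactly once. Thus $C$ separates the points $\phi(\beta),\phi(\beta')$ of the continuum $L_n$, a contradiction.
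\end{proof}

From now on $R$ satisfies the hypothesis of Theorem C.

\begin{ul}\label{periodic}
Let $y\in Y$ and let $U_0$ be a Fatou component. Suppose that $F(y)\cap\overline{U_0}$ contains a non-degenerate continuum $L$. Then there are iterates $h$ and $g$ of $R$ with the following property. The component $\Delta$ of $\Sp\setminus h(\overline{U_0})$ containing $h(y)$ is a Jordan domain, and $g$ restricts to a standard self-map of $\partial\Delta$.
\end{ul}

\begin{proof}
We may replace $y$, $L$ and $U_0$ by forward images, and $R$ by an iterate. So by Sullivan's theorem we may assume that $U=U_0$ is invariant. Put $y_n=R^n(y)$ and $L_n=R^n(L)$. Let $\Delta_n$ be the component of $\Sp\setminus\overline U$ containing $y_n$. It is admissible, so \eqref{inv} gives
$$L_n\subset F(y_n)\cap\overline U\subset\partial\Delta_n.$$

If $\Delta_n$ misses $R^{-1}(U)$, then $R(\Delta_n)\subset\Delta_{n+1}$. Since $y_n\in J$, Montel's theorem shows that this cannot hold for all large $n$. So for infinitely many $n$, the domain $\Delta_n$ contains one of the finitely many components of $R^{-1}(U)$. Hence $\Delta_m=\Delta_n$ for some $m<n$. Let $K$ be the component of $\Sp\setminus U$ containing $\Delta_m$. The connected set $R^{n-m}(\partial K)\subset\partial U$ contains $L_n$, so it lies in $\partial K$. After another replacement, then, $R(\partial K)\subset\partial K$ and every $\Delta_n$ is a component of $\inter K$.

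By Lemma \ref{wander}(ii), some $L_m\cap L_n$ with $m<n$ is uncountable. Put $g=R^{n-m}$ and $\Delta=\Delta_m$. Any two consecutive sets $g^k(L_m)$ have uncountable intersection, so by Lemma \ref{wander}(i) they all lie in $\partial\Delta$. The closure $H$ of their union is an arc or all of $\partial\Delta$, and $g(H)\subset H$.

Let $x$ be an interior point of $H$ relative to $\partial\Delta$ which is not critical for $g$. Near $x$, the map $g$ carries the two sides of $\partial\Delta$ onto the two sides at $g(x)$. Now $U$ accumulates at $x$, and $g(U)=U$ misses $\Delta$. So the outer side goes to the outer side. As $g$ preserves the orientation of $\Sp$, it preserves that of $\partial\Delta$ near $x$. There are only finitely many critical points, so $g|H$ is locally increasing everywhere.

If $H$ were an arc, then every orbit in $H$ would converge to a fixed point, contrary to (F1). So $g$ is an orientation-preserving self-covering of $\partial\Delta$. The hypotheses of Lemma \ref{circle} hold, by (F1) and by Lemma \ref{wander}(ii) applied to $g$. Thus $g|\partial\Delta$ is standard.
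\end{proof}

Let $\Delta$ and $g$ be as in Lemma \ref{periodic}. Let $p:\mathbb R\times[0,1]\to\overline\Delta$ be a universal covering of a closed collar of $\partial\Delta$, with $p(s+1,t)=p(s,t)$ and $p(\mathbb R\times\{0\})=\partial\Delta$. We choose $p$ so that $g|\partial\Delta$ lifts to $\tilde g(s)=ds$ with $d\geq2$, or to $\tilde g(s)=s+\theta$ with $\theta$ irrational. The collar can be taken as thin as we like. We call $t$ the \textbf{height} and $\mathbb R\times\{0\}$ the \textbf{base}.

A \textbf{barrier} is a continuum $S\subset\mathbb R\times[0,1]$ which meets the base, is not contained in it, and satisfies $p(S)\cap Y=\varnothing$. By boundary bumping, for every small $\eta>0$ a barrier contains a barrier of maximum height $\eta$. A bounded open interval $I$ is \textbf{blocked} if $I\times[0,1]$ contains a barrier.

\begin{ul}\label{block}
If an interval is not blocked, then no shorter interval is blocked.
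\end{ul}

\begin{proof}
Let $I$ be unblocked. Every shorter interval is contained in $\tilde g^n(I)+j$ for some $n\geq0$ and $j\in\mathbb Z$. So it suffices to show that $\tilde g(I)$ is unblocked.

Let $s\in I$ and $x=p(s,0)$. Near $x$, the set $g^{-1}(\partial\Delta)$ is a star with $2e$ arms, where $e$ is the local degree of $g$. Two of the arms make up $\partial\Delta$. No other arm enters $\Delta$, since a short piece of it would lift to a barrier over $I$. So near $x$, the set $\overline\Delta$ is one of the $2e$ closed sectors. The map $g$ sends this sector homeomorphically onto a one-sided neighborhood of $g(x)$. This is the side of $\Delta$, because $g$ preserves the orientation of $\partial\Delta$.

It follows that for each compact interval $I'\subset I$, the map $g$ lifts to a homeomorphism from a neighborhood of $I'\times\{0\}$ in $I\times[0,1]$ onto a neighborhood of $\tilde g(I')\times\{0\}$. A barrier over $\tilde g(I)$ lies over some $\tilde g(I')$, and a low enough part of it would pull back to a barrier over $I$.
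\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $Q(y)=\{y\}$ and $y\in\Lambda(Y)$. We will find an unblocked interval that is longer than a blocked one.

By Lemma \ref{basic}, $F=F(y)$ is a non-degenerate continuum with $F\cap Y=\{y\}$. So $F\setminus\{y\}$ is covered by the closures of the Fatou components. By Baire's theorem there are an open set $B\subset\Sp$ and a Fatou component $U_0$ with $\varnothing\neq F\cap B\subset\overline{U_0}$. The set $F\cap B$ contains a non-degenerate continuum, so Lemma \ref{periodic} provides $h$, $g$ and $\Delta$. By \eqref{inv} we have $h(F)\subset\overline\Delta$, and hence $h(F\cap B)\subset\partial\Delta$.

Choose the collar so that it contains neither $h(y)$ nor any critical value of $h$ lying in $\Delta$. Pick $x\in F\cap B$ such that $h(x)$ is not a critical value of $h$. The conclusion of Lemma \ref{block} is unaffected by translating or reflecting the coordinate $s$, so we may assume that $h(x)=p(0,0)$.

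Let $q:\mathbb R\times(0,1]\to\Sp$ be the continuous map with $h\circ q=p$ which is given near $(0,0)$ by the local inverse of $h$ at $x$. Since $h$ has finite degree, $q(s+m,t)=q(s,t)$ for some integer $m\geq1$. Fix $\delta\in(0,\frac14)$ such that $q$ maps $[-2\delta,2\delta]\times(0,\delta]$ into $B$. The values of $h\circ q$ lie in $\Delta$, whereas $h(F\cap B)\subset\partial\Delta$. Therefore
\begin{equation}\label{box}
q(s,t)\notin F\qquad\text{whenever }\operatorname{dist}(s,m\mathbb Z)\leq2\delta\text{ and }0<t\leq\delta.
\end{equation}

Choose one barrier over each blocked interval with rational endpoints, and list these as $S_1,S_2,\ldots$. Every blocked interval has some $S_i$ over it. The compact sets $h^{-1}(p(S_i))$ miss $Y$. So there are connected admissible neighborhoods $V_1\supset V_2\supset\cdots$ of $y$ such that
$$\bigcap_k\overline{V_k}=F,\qquad h(V_k)\subset\Delta,\qquad V_k\cap h^{-1}(p(S_i))=\varnothing\quad(i\leq k).$$

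Since $x\in\overline{V_k}$, the set $V_k$ contains a point $q(s,t)$ with $|s|<\delta$ and $0<t<\delta$. Join this point to $y$ by a path in $V_k$. Lift the $h$-image of the path under $p$, starting at $(s,t)$, until it first reaches height $\delta$. By uniqueness of lifts, $q$ maps the lifted path into $V_k$. Let $\gamma_k$ be the part of the lifted path that begins at its last point with $\operatorname{dist}(s,m\mathbb Z)\leq\delta$.

By \eqref{box} and compactness, the initial height $t_k$ of $\gamma_k$ tends to $0$. Translate each $\gamma_k$ by a multiple of $m$, pass to a subsequence, and reflect the coordinate $s$ if necessary. Then $\gamma_k$ starts at $(\delta,t_k)$, stays in $[\delta,m-\delta]\times(0,\delta]$, and ends at height $\delta$.

For integers $j>1/\delta$ and large $k$, let $\gamma_{k,j}$ be the part of $\gamma_k$ up to its first point of height $1/j$. After passing to a diagonal subsequence, $\gamma_{k,j}$ converges in the Hausdorff metric to a continuum $\Gamma_j$ as $k\to\infty$. Each $\Gamma_j$ contains $(\delta,0)$ and has maximum height $1/j$, and $\Gamma_{j+1}\subset\Gamma_j$. The projection of $\Gamma_j$ to $\mathbb R$ is an interval $[\delta,b_j]$, and the $b_j$ decrease to a limit $b$.

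\begin{ucl}\label{short}
We have $b\geq2\delta$, and some interval of length less than $b-\delta$ is blocked.
\end{ucl}

The points of $\Gamma_j$ of positive height are mapped by $q$ into $F$. None is mapped to $y$, because $h(y)$ is outside the collar. As $F\cap Y=\{y\}$ and $Y$ is completely invariant, $p$ maps these points outside $Y$. The base is mapped into $\partial\Delta$, which also misses $Y$. So $p(\Gamma_j)\cap Y=\varnothing$.

By \eqref{box}, the part of $\Gamma_j$ with $s\leq2\delta$ lies in the base. Hence $b_j>2\delta$ and $(2\delta,0)\in\Gamma_j$. The map $(s,t)\mapsto(\max(s,2\delta),t)$ retracts $\Gamma_j$ onto $\Gamma_j\cap\{s\geq2\delta\}$. The latter set is therefore a continuum, and so a barrier. Thus $(2\delta-\varepsilon,b_j+\varepsilon)$ is blocked for all $j$ and all $\varepsilon>0$. Taking $j$ large and $\varepsilon$ small proves the claim.

\begin{ucl}\label{long}
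The interval $(\delta,b)$ is not blocked.
\end{ucl}

Otherwise some $S_i$ lies in $(\delta,b)\times[0,1]$. For a large $j$, it contains a continuum in $\mathbb R\times[0,1/j]$ joining the base to height $1/j$. Since $b_j\geq b$, for large $k$ the path $\gamma_{k,j}$ runs inside $\mathbb R\times(0,1/j]$ from the left of $S_i$ to the right of $S_i$. By the crossing property it meets $S_i$. Then $V_k$ meets $h^{-1}(p(S_i))$ for all large $k$, contrary to the choice of $V_k$. This proves the claim.

Claims \ref{short} and \ref{long} contradict Lemma \ref{block}. The proof of Theorem C is complete.
\end{proof}

\section{Corollaries}

\begin{proof}[Proof of Corollary D]
By Theorem C, $Y=\bur(J(R))$ is zero-dimensional. It is a $G_\delta$-set. Both $Y$ and $J(R)\setminus Y$ are non-empty and completely invariant, so both are dense in $J(R)$. Hence $Y$ is nowhere locally compact. By the Alexandroff--Urysohn characterization, it is homeomorphic to the irrationals.

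It remains to check that the two classes named in the corollary satisfy the hypothesis of Theorem C. Each component of the boundary of a Fatou component bounds a complementary domain of a component of $J(R)$. By Torhorst's theorem \cite[VI \S2]{why}, it is locally connected if that component of $J(R)$ is. All components of $J(R)$ are locally connected when $J(R)$ is, and also when $R$ is geometrically finite \cite{ty,pt}.
\end{proof}

\begin{proof}[Proof of Corollary E]
Countable spaces are zero-dimensional, so Theorem B gives (i). Almost zero-dimensional spaces are totally disconnected, and they cannot be weakly $1$-dimensional \cite[Theorem 1]{dich}. This gives (ii), since complete Erd\H{o}s space is almost zero-dimensional and $1$-dimensional.
\end{proof}

\section{Examples}

The buried set $G$ of the Suslinian plane continuum $X$ in \cite{vmt} is Kuratowski's graph of a function from the Cantor set $C$ into $[-1,1]$. The set $\Lambda(G)$ is countably infinite. So ``countable'' cannot be replaced by ``finite'' in Theorems A and B. Our last observation shows that Theorem A(ii) has to count quasicomponents, and not points or components.

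\begin{ue}
A Suslinian plane continuum can contain a $G_\delta$-set $Y$, all of whose components are points, such that $\Lambda(Y)$ is uncountable.
\end{ue}

\begin{proof}
Fix $y\in\Lambda(G)$, and form $F(y)$ with respect to $G$. By Lemma \ref{basic} it is a non-degenerate continuum in $\overline G\subset C\times[-1,1]$, and so it is a vertical segment. Take a Cantor set $C'\subset F(y)\setminus\{y\}$ and put $Y=G\cup C'\subset X$. A connected subset of $Y$ lies in a vertical line, and each such line meets $Y$ in a set of dimension at most zero. So the components of $Y$ are points.

A neighborhood of $y$ that is admissible for $Y$ is admissible for $G$. Its closure therefore contains $C'$. Since its boundary misses $Y$, the neighborhood itself contains $C'$. Thus $C'\cup\{y\}$ lies in a single quasicomponent of $Y$, and $C'\subset\Lambda(Y)$.
\end{proof}

\end{document}
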